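# A short proof that tensor modules over the Witt algebra are irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhao proved that the tensor module $F^\alpha(V)$ over the Witt algebra $\mathcal W_d$ is irreducible for every infinite-dimensional irreducible $\mathfrak{gl}_d$-module $V$. We give a half-page proof that uses only linear algebra and the fact that ordered monomials span an enveloping algebra. The idea is to compare the intersection of the weight spaces of a submodule with their sum. The argument also yields Eswara Rao's criterion for finite-dimensional $V$, and it extends to reducible $V$.

## 1. The theorem and its history

Let $A=\mathbb C[x_1^{\pm1},\dots,x_d^{\pm1}]$. The Witt algebra $\mathcal W_d=\operatorname{Der}A$ has the basis
$$D_j(r)=x^r\,x_j\frac{\partial}{\partial x_j}\qquad(1\le j\le d,\ r\in\mathbb Z^d).$$
Write $e_i$ for the standard basis vectors of $\mathbb Z^d$ and $E_{ij}$ for the matrix units of $\mathfrak{gl}_d$. For $\alpha\in\mathbb C^d$ and a $\mathfrak{gl}_d$-module $V$, the tensor module of Shen [Sh] and Larsson [La] is $F^\alpha(V)=V\otimes A$, with action
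$$D_j(r)(v\otimes x^n)=\Big(n_j+\alpha_j+\sum_{k=1}^d r_kE_{kj}\Big)v\otimes x^{n+r}.\tag{1}$$
When the identity matrix acts on $V$ as a scalar $b$, this is the module $F^\alpha_b(V)$ of [LZ]. The scalar plays no role below, and $V$ need not be a weight module.

**Theorem 1.** *Let $\alpha\in\mathbb C^d$ and let $V$ be an irreducible $\mathfrak{gl}_d$-module. If $F^\alpha(V)$ is reducible, then*
$$E_{ij}^2=\delta_{ij}E_{ij}\quad\text{as operators on }V\qquad(1\le i,j\le d),\tag{2}$$
*and $\dim V\le 2^{d^2}$. In particular, $F^\alpha(V)$ is irreducible whenever $V$ is infinite-dimensional.*

The last sentence is the main theorem of Liu and Zhao [LZ, Theorem 2.4].

### Previous proofs

Eswara Rao [ER] settled the case of finite-dimensional $V$, and Guo and Zhao [GZ] simplified his proof. The following works cover infinite-dimensional $V$.

* **Liu and Zhao [LZ]** first show that some $E_{st}$ with $s\ne t$ acts injectively on $V$. This follows from their Lemma 2.3, which has two parts. First, each root vector acts either injectively or locally nilpotently. Second, if all root vectors act locally nilpotently, then $\dim V<\infty$. The second part rests on the Mazorchuk–Zhao characterization of highest weight modules [MZ]. They then extract coefficients from polynomials in $2d$ variables to show that the weight spaces of a nonzero submodule intersect in a nonzero $\mathfrak{gl}_d$-submodule of $V$.

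* **Liu, Lü and Zhao [LLZ, Theorem 3.1]** replace $A$ by any irreducible module over a Weyl algebra. They obtain the operators $\delta_{li}E_{lj}-E_{li}E_{lj}$ from a second difference. Using the density theorem and an induction on words in $U(\mathfrak{gl}_d)$, they show that these operators kill $V$ if the tensor module is reducible. They then invoke [LZ, Lemma 2.3]. The same operators are used for nongraded Witt algebras in the 2026 paper [LZZ].

* **Liu, Guo and Wei [LGW]** prove irreducibility over the subalgebra of divergence-free vector fields. For infinite-dimensional $V$ they also start from [LZ, Lemma 2.3].

* **Eswara Rao and Pal [EP]** give a simplified, uniform treatment of the Witt, special and Hamiltonian algebras. It is based on a characterization of the trivial and fundamental modules by the relations $X^2=\operatorname{tr}(X)X$ for all rank-one $X$. The same lemma from [LZ, MZ] is among their imported tools. (This description is based on the introduction and preliminaries of [EP].)

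The later papers prove more general results. Our comparison concerns only the Liu–Zhao theorem.

### What is new

The contribution is the proof, which makes two simplifications.

1. **The sum of the weight spaces is used along with their intersection.** One formula shows that both are $\mathfrak{gl}_d$-submodules, and $E_{ij}^2-\delta_{ij}E_{ij}$ maps the sum into the intersection. This gives (2) on all of $V$ at once. There is no need to find an injective root vector, or to propagate a relation from one vector to the whole module.

2. **Finite-dimensionality follows by counting.** Relations (2) include the case $i=j$, so they reduce the square of every element of a basis of $\mathfrak{gl}_d$. Hence square-free monomials suffice to span $V$.

Thus both parts of [LZ, Lemma 2.3] become unnecessary, as do the theorem of [MZ], the density theorem and multivariable interpolation. The proof of Theorem 1 uses no highest weight theory.

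Two ingredients are borrowed. The intersection of the weight spaces, together with the use of a product of two vector fields of fixed total degree, comes from [LZ]. The second difference appears in [LLZ], and is a low-order relative of the differentiators of Billig and Futorny [BF].

## 2. Proof of Theorem 1

Let $N$ be a submodule of $F^\alpha(V)$. The spaces $V\otimes x^n$ are the joint eigenspaces of $D_1(0),\dots,D_d(0)$. Therefore $N=\bigoplus_{n\in\mathbb Z^d}N_n\otimes x^n$ for some subspaces $N_n\subseteq V$. Put
$$I=\bigcap_n N_n,\qquad S=\sum_n N_n .$$

**Step 1: $I$ and $S$ are $\mathfrak{gl}_d$-submodules of $V$.** Taking $r=e_i$ in (1) gives
$$E_{ij}v\in N_{n+e_i}+\mathbb Cv\qquad\text{for all }v\in N_n.$$
The right side lies in $S$, so $E_{ij}S\subseteq S$. If $v\in I$, the formula applies for every $n$, and its right side equals $N_{n+e_i}$. So $E_{ij}I\subseteq I$.

**Step 2: $(E_{ij}^2-\delta_{ij}E_{ij})S\subseteq I$.** Let $m,n\in\mathbb Z^d$ and $v\in N_n$. For $t\in\mathbb Z$, apply $D_j(te_i)$ and then $D_j(m-n-te_i)$ to $v\otimes x^n$. By (1), the result is $p(t)\otimes x^m$, where
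$$p(t)=\big(B+t(\delta_{ij}-E_{ij})\big)\big(c+tE_{ij}\big)v\ \in N_m .$$
Here $c=n_j+\alpha_j$ and $B=c+\sum_k(m_k-n_k)E_{kj}$ do not depend on $t$. Hence
$$(E_{ij}^2-\delta_{ij}E_{ij})v=p(0)-\tfrac12\big(p(1)+p(-1)\big)\in N_m .$$
Since $m$, $n$ and $v\in N_n$ were arbitrary, the claim follows.

**Step 3: conclusion.** Suppose that $N$ is nonzero and proper. Then $S\neq0$ and $I\ne V$. Since $V$ is irreducible, Step 1 gives $S=V$ and $I=0$. Step 2 now gives (2).

Fix $0\ne v\in V$ and an ordering of the $d^2$ matrix units. By the spanning half of the Poincaré–Birkhoff–Witt theorem (reorder products using $XY=YX+[X,Y]$), the space $V=U(\mathfrak{gl}_d)v$ is spanned by the vectors
$$\Big(\prod_{i,j}E_{ij}^{a_{ij}}\Big)v\qquad(a_{ij}\ge0),$$
with factors in the chosen order. By (2), the exponents $a_{ij}\in\{0,1\}$ suffice. Therefore $\dim V\le2^{d^2}$. $\qquad\blacksquare$

## 3. Two consequences

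The proof of the Liu–Zhao theorem is complete. We now show that the same argument also gives the finite-dimensional case, which [LZ] quotes from earlier work, and that it applies to reducible $V$.

This section uses one textbook fact. A finite-dimensional irreducible $\mathfrak{gl}_d$-module is determined by its highest weight $(\lambda_1,\dots,\lambda_d)$, and this weight satisfies $\lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0}$. For $0\le k\le d$, the module $\Lambda^k=\Lambda^k\mathbb C^d$ is irreducible with highest weight $(1,\dots,1,0,\dots,0)$, with $k$ ones.

**Lemma 2.** *An irreducible $\mathfrak{gl}_d$-module satisfying (2) is isomorphic to $\Lambda^k$ for some $0\le k\le d$.*

*Proof.* The module is finite-dimensional by the count in Step 3. Since $E_{ii}^2=E_{ii}$, every entry of its highest weight is $0$ or $1$. The entries are nonincreasing, so this is the highest weight of some $\Lambda^k$. $\blacksquare$

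### The full irreducibility criterion

**Corollary 3** (Eswara Rao; Liu–Zhao). *Let $V$ be an irreducible $\mathfrak{gl}_d$-module. Then $F^\alpha(V)$ is reducible if and only if one of the following holds:*

* *$V\cong\Lambda^k$ with $0<k<d$;*
* *$V\cong\Lambda^0$ or $V\cong\Lambda^d$, and $\alpha\in\mathbb Z^d$.*

This is [LZ, Theorem 2.5], except that the arXiv statement there omits the second case. That case is well known; compare [LLZ, Theorem 3.5].

*Proof.* By Theorem 1 and Lemma 2, we need only consider $V=\Lambda^k$.

Suppose first that $k\ge1$. The matrix $\sum_l r_lE_{lj}$ acts on $\Lambda^k$ by $w\mapsto r\wedge\iota_jw$, where $\iota_j$ is contraction with the $j$-th coordinate function. Put
$$N_n=(n+\alpha)\wedge\Lambda^{k-1}.$$
Let $\mu=n+\alpha$ and $w\in N_n$. Applying $\iota_j$ to $\mu\wedge w=0$ gives $\mu_jw=\mu\wedge\iota_jw$. Hence
$$\mu_jw+r\wedge\iota_jw=(\mu+r)\wedge\iota_jw\in N_{n+r},$$
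so $\bigoplus_nN_n\otimes x^n$ is a submodule. We have $\dim N_n=\binom{d-1}{k-1}$ if $n+\alpha\neq0$, and $N_n=0$ otherwise. The submodule is therefore nonzero, and it is proper if $k<d$ or $\alpha\in\mathbb Z^d$.

If $k=0$ and $\alpha\in\mathbb Z^d$, then $V\otimes x^{-\alpha}$ is a nonzero proper submodule.

Finally, suppose that $k\in\{0,d\}$ and $\alpha_j\notin\mathbb Z$ for some $j$. Then $V=\mathbb Cv$ is one-dimensional. The operator $D_j(m-n)$ sends $v\otimes x^n$ to $(n_j+\alpha_j)v\otimes x^m$ if $k=0$, and to $(m_j+\alpha_j)v\otimes x^m$ if $k=d$. These scalars never vanish. A nonzero submodule contains some $v\otimes x^n$, and hence contains all of them. $\blacksquare$

### Reducible coefficient modules

**Corollary 4.** *Let $V$ and $V'$ be arbitrary $\mathfrak{gl}_d$-modules with no subquotient isomorphic to any of $\Lambda^0,\dots,\Lambda^d$.*

*(a) Every submodule of $F^\alpha(V)$ equals $F^\alpha(M)$ for some submodule $M\subseteq V$.*

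*(b) Every $\mathcal W_d$-homomorphism $F^\alpha(V)\to F^\alpha(V')$ equals $f\otimes\mathrm{id}_A$ for some $\mathfrak{gl}_d$-homomorphism $f\colon V\to V'$.*

*Proof.* (a) Steps 1 and 2 did not use the irreducibility of $V$. So every submodule $N$ satisfies
$$F^\alpha(I)\subseteq N\subseteq F^\alpha(S),$$
and (2) holds on $S/I$. If $S/I\ne0$, take an irreducible quotient of a nonzero cyclic submodule of $S/I$. By Lemma 2 it is some $\Lambda^k$, contrary to the hypothesis. Hence $S=I$ and $N=F^\alpha(I)$.

(b) An irreducible subquotient of $V\oplus V'$ is a subquotient of $V$ or of $V'$, so (a) applies to $V\oplus V'$. The graph of the given homomorphism is therefore $F^\alpha(M)$ for a submodule $M\subseteq V\oplus V'$. The projection $F^\alpha(M)\to F^\alpha(V)$ is bijective, so the projection $M\to V$ is bijective. Thus $M$ is the graph of the required map $f$. $\blacksquare$

In particular, for infinite-dimensional irreducible $V$ and $V'$ we recover the isomorphism criterion of [LZ, Theorem 2.6]:
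$$F^\alpha(V)\cong F^\beta(V')\iff \alpha-\beta\in\mathbb Z^d\ \text{ and }\ V\cong V'.$$
Indeed, isomorphic modules have the same weights, which forces $\alpha-\beta\in\mathbb Z^d$. In that case multiplication by $x^{\beta-\alpha}$ is an isomorphism $F^\beta(V')\to F^\alpha(V')$, and part (b) applies.

## References

[BF] Y. Billig and V. Futorny, *Classification of simple $W_n$-modules with finite-dimensional weight spaces*, arXiv:1304.5458.

[EP] S. Eswara Rao and S. Pal, *Rank-one geometry and mixed complexes in representations of Cartan type Lie algebras on a torus*, arXiv:2504.14517.

[ER] S. Eswara Rao, *Irreducible representations of the Lie-algebra of the diffeomorphisms of a $d$-dimensional torus*, J. Algebra 182 (1996), 401–421.

[GZ] X. Guo and K. Zhao, *Irreducible weight modules over Witt algebras*, Proc. Amer. Math. Soc. 139 (2011), 2367–2373.

[La] T. A. Larsson, *Conformal fields: a class of representations of Vect(N)*, Int. J. Mod. Phys. A 7 (1992), 6493–6508.

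[LGW] X. Liu, X. Guo and Z. Wei, *Irreducible modules over the divergence zero algebras and their $q$-analogues*, arXiv:1709.02972.

[LLZ] G. Liu, R. Lü and K. Zhao, *Irreducible Witt modules from Weyl modules and $\mathfrak{gl}_n$-modules*, arXiv:1612.00315.

[LZ] G. Liu and K. Zhao, *Irreducible weight modules over Witt algebras with infinite dimensional weight spaces*, arXiv:1407.3470.

[LZZ] G. Liu, X. Zheng and Y. Zhao, *Classification of simple cuspidal modules over nongraded Witt Lie algebras*, arXiv:2607.28114.

[MZ] V. Mazorchuk and K. Zhao, *Characterization of simple highest weight modules*, Canad. Math. Bull. 56 (2013), 606–614.

[Sh] G. Shen, *Graded modules of graded Lie algebras of Cartan type. I. Mixed products of modules*, Sci. Sinica Ser. A 29 (1986), 570–581.
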